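\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, enumitem, fullpage}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title[Weyl groupoids and Tits arrangements]
{A short proof of the correspondence between\\ Weyl groupoids and Tits arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz, M\"uhlherr and Weigel showed that connected, simply connected Cartan
graphs with a root system correspond to crystallographic Tits arrangements.
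We give a short, self-contained proof, based on writing the Tits cone as the
union of all sums of two chambers.
\end{abstract}

\maketitle

\section{Introduction}

Weyl groupoids arose as symmetries of Nichols algebras \cite{He06} and were
axiomatised in \cite{HY08} and \cite{CH09}. Those with a finite root system are
classified in \cite{CH15}. By work of Heckenberger and Welker \cite{HW11} and of
Cuntz \cite{Cu11}, they are described by crystallographic simplicial
arrangements.

Cuntz, M\"uhlherr and Weigel extended this description to infinite root systems,
for which the arrangement lives on an open convex cone. Their result
\cite[Theorem 1.1]{CMW18}, which is applied for instance in \cite{LL26}, is the
following.

\begin{theo}[Cor.\ \ref{cor:main}]\label{thm:main}
The connected, simply connected Cartan graphs which admit a root system
correspond bijectively to the crystallographic Tits arrangements with reduced
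root system.

Two such Cartan graphs are equivalent if and only if their arrangements are
combinatorially equivalent. In particular, the equivalence classes on the two
sides are in bijection.
\end{theo}

As in \cite{CMW18}, the constructions involve the choice of a base object and of
coordinates. Corollary \ref{cor:main} records these choices.

We give a proof which uses only the definitions, linear algebra and elementary
topology. The only other complete proof we know is that of \cite{CMW18}, and ours
is simpler in three places.

\begin{enumerate}[label=\arabic*.]
\item In \cite{CMW18} the Tits cone $T$ is studied by following line segments
along minimal galleries and applying the finite case to a residue at each
crossing. We write $T=\bigcup_{a,b}(K^a+K^b)$, where the $K^a$ are the open
chambers. Each set $K^a+K^b$ is open and meets only finitely many hyperplanes, so
openness and local finiteness are immediate. Convexity follows from one descent
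argument, applied on two opposite sides of a point
(Proposition \ref{prop:cone}).
\item That distinct objects give distinct chambers is deduced in \cite{CMW18}
from \cite[Lemma 8(iii)]{HY08}. We prove it directly, by removing the highest
points from a path (Proposition \ref{prop:inj}).
\item To obtain a Cartan graph from an arrangement, \cite{CMW18} labels the walls
of all chambers by means of a type function, which comes from the theory of gated
chamber complexes in \cite{CMW17}. We take ordered root bases as objects, and no
labelling is needed. That each chamber occurs with just one ordering follows
afterwards from the second point.
\end{enumerate}

Several ingredients are adapted from earlier work. The use of ordered bases as
objects, and Lemmas \ref{lem:ranktwo} and \ref{lem:wall} for finite arrangements,
go back to \cite{Cu11}. Describing the Tits cone by a finiteness condition on the
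signs of roots is classical, see \cite[Proposition 3.12]{Ka90}. Gorelik, Hinich
and Serganova \cite{GHS23} use this description to show that the union of the
\emph{closed} chambers of a ``Matsumoto graph'' is convex. Their paper also
contains the quotient argument of Lemma \ref{lem:wall} and the observation that
two descents span a finite polygon. It takes the statement of Proposition
\ref{prop:inj} as an axiom, and it does not treat the open cone. Removing peaks
from a path is a standard rewriting technique, in the spirit of Newman's lemma
\cite{Ne42}. None of these works is needed to check the proofs below.

Section \ref{sec:defs} contains the definitions and three lemmas which serve both
directions. We pass from arrangements to Cartan graphs in Section
\ref{sec:graph}. In Section \ref{sec:real} we go back and show that the two
constructions are mutually inverse.

\section{Tits arrangements and Cartan graphs}\label{sec:defs}

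Fix $r\ge1$ and put $I=\{1,\dots,r\}$ and $V=\RR^r$. For $\alpha\in V^*$ let
$\alpha^\perp=\ker\alpha$. For $X\subset V^*$ let $\NN_0X$ be the additive monoid
generated by $X$. The notions in \ref{ss:arr} and \ref{ss:cartan} are those of
\cite{CMW18}.

\subsection{Crystallographic arrangements}\label{ss:arr}

A \emph{convex cone} is a non-empty subset of $V$ which is closed under addition
and under multiplication by positive scalars. A basis $B$ of $V^*$ defines the
\emph{open simplicial cone}
\[
K^B=\{x\in V\mid \beta(x)>0\text{ for all }\beta\in B\},
\]
whose \emph{walls} are the hyperplanes $\beta^\perp$, $\beta\in B$.

\begin{defi}
Let $T\subset V$ be an open convex cone and $\AAA$ a set of linear hyperplanes.
The \emph{chambers} are the connected components of
$T\setminus\bigcup_{H\in\AAA}H$. The pair $(\AAA,T)$ is a \emph{Tits arrangement}
if
\begin{enumerate}[label=(T\arabic*)]
\item each $H\in\AAA$ meets $T$,
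\item each point of $T$ has a neighbourhood meeting only finitely many
$H\in\AAA$,
\item each chamber is an open simplicial cone, all of whose walls are in $\AAA$.
\end{enumerate}
A \emph{reduced root system} for $(\AAA,T)$ is a set $R\subset V^*\setminus\{0\}$
with $\AAA=\{\alpha^\perp\mid\alpha\in R\}$ and
$R\cap\RR\alpha=\{\pm\alpha\}$ for all $\alpha\in R$. Each chamber is then of the
form $K^B$ for a unique basis $B\subset R$, its \emph{root basis}. If
$R\subset\pm\NN_0B$ for every root basis $B$, we call $(\AAA,T,R)$ a
\emph{crystallographic arrangement}. Two such triples are \emph{combinatorially
equivalent} if some element of $\GL(V)$ carries one to the other.
\end{defi}

Thus reducedness is part of our term ``crystallographic arrangement''. Note that
chambers exist, by (T2).

\subsection{Cartan graphs and their root systems}\label{ss:cartan}

Let $(e_i)_{i\in I}$ be the standard basis of $\ZZ^I$.

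\begin{defi}
A \emph{Cartan graph} $\Cc$ consists of a non-empty set $A$ of \emph{objects},
maps $\rho_i\colon A\to A$ for $i\in I$, and integer matrices
$C^a=(c^a_{ij})_{i,j\in I}$ for $a\in A$, such that for all $a,i,j$:
\begin{enumerate}
\item[(M1)] $c^a_{ii}=2$, and $c^a_{ij}\le0$ if $i\ne j$,
\item[(M2)] $c^a_{ij}=0$ implies $c^a_{ji}=0$,
\item[(C1)] $\rho_i^2=\id$,
\item[(C2)] $c^{\rho_i(a)}_{ij}=c^a_{ij}$.
\end{enumerate}
The involution $\sigma_i^a\colon e_j\mapsto e_j-c^a_{ij}e_i$ of $\ZZ^I$ is
regarded as a morphism from $a$ to $\rho_i(a)$. By (C1) and (C2), the composites
of these maps form a groupoid, the \emph{Weyl groupoid}. We call $\Cc$
\emph{connected} if no set $\Hom(a,b)$ is empty, and \emph{simply connected} if
$\Hom(a,a)=\{\id\}$ for all $a$. Two Cartan graphs are \emph{equivalent} if one
arises from the other by renaming the objects and permuting $I$.
\end{defi}

\begin{defi}
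A \emph{root system} of type $\Cc$ is a family of sets $\Delta^a\subset\ZZ^I$,
$a\in A$, such that for all $a,i,j$:
\begin{enumerate}[label=(R\arabic*)]
\item $\Delta^a=\Delta^a_+\cup-\Delta^a_+$, where
$\Delta^a_+=\Delta^a\cap\NN_0^I$,
\item $\Delta^a\cap\ZZ e_i=\{\pm e_i\}$,
\item $\sigma_i^a(\Delta^a)=\Delta^{\rho_i(a)}$,
\item if $i\ne j$ and $m=|\Delta^a\cap(\NN_0e_i+\NN_0e_j)|$ is finite, then
$(\rho_i\rho_j)^m(a)=a$.
\end{enumerate}
\end{defi}

\subsection{Bases and frames}

We now place the roots at all objects in the single space $V^*$.

\begin{defi}
Let $\Phi=-\Phi$ be a subset of $V^*$. A \emph{base} of $\Phi$ is an ordered
basis $B=(\beta_i)_{i\in I}$ of $V^*$ with $\Phi\subset\pm\NN_0B$ and
$\Phi\cap\RR\beta_i=\{\pm\beta_i\}$ for all $i$. We put $P^B=\Phi\cap\NN_0B$.
\end{defi}

The elements of $P^B$ are positive on $K^B$, and the remaining elements of $\Phi$
form the set $-P^B$ and are negative on $K^B$. Moreover $P^B$ determines $B$ up
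to order, since $B$ consists of the indecomposable elements of the monoid
$\NN_0P^B=\NN_0B$.

\begin{lem}\label{lem:flip}
Let $B$ and $B'$ be bases of $\Phi$ and let $i\in I$. Suppose that
$\beta'_j=\beta_j-c_j\beta_i$ for all $j$, where $c_j\in\ZZ$ and $c_i=2$. Then
\begin{enumerate}[label=(\alph*)]
\item $P^{B'}=(P^B\setminus\{\beta_i\})\cup\{-\beta_i\}$,
\item $-c_j=\max\{k\in\ZZ\mid\beta_j+k\beta_i\in\Phi\}\ge0$ for $j\ne i$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We have $\beta'_i=-\beta_i$. Passing from $B$ to $B'$ changes only the $i$-th
coordinate of a linear form. An element of $\Phi\setminus\{\pm\beta_i\}$ has
another non-zero coordinate, and this coordinate determines its sign.

(b) The form $\beta_j+k\beta_i=\beta'_j-(k+c_j)\beta'_i$ lies in $\Phi$ for $k=0$
and for $k=-c_j$. For $k>-c_j$ it has coordinates of both signs in $B'$.
\end{proof}

\begin{defi}
A \emph{frame} of a Cartan graph $\Cc$ is a family of ordered bases
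$B^a=(\beta^a_i)_{i\in I}$ of $V^*$, $a\in A$, with
\begin{equation}\label{eq:frame}
\beta_j^{\rho_i(a)}=\beta_j^a-c^a_{ij}\beta^a_i
\qquad\text{for all } a\in A,\ i,j\in I.
\end{equation}
Let $\psi_a\colon\ZZ^I\to V^*$ be the additive map with $e_i\mapsto\beta_i^a$.
We write $K^a$ for $K^{B^a}$ and, if $B^a$ is a base of a given set $\Phi$, we
write $P^a$ for $P^{B^a}$.
\end{defi}

\begin{lem}\label{lem:frame}
Let $\Cc$ be a connected Cartan graph.
\begin{enumerate}[label=(\alph*)]
\item $\Cc$ has a frame if and only if it is simply connected. The frame is then
unique up to the action of $\GL(V)$.
\item Given a frame, a family $(\Delta^a)$ satisfies {\rm(R1)--(R3)} if and only
if $\Delta^a=\psi_a^{-1}(\Phi)$ for a set $\Phi=-\Phi$ of which every $B^a$ is a
base. The number $m$ in {\rm(R4)} is then
$|P^a\cap\langle\beta^a_i,\beta^a_j\rangle|$.
\end{enumerate}
\end{lem}
\begin{proof}
As $\sigma_i^a$ is an involution, \eqref{eq:frame} means
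$\psi_{\rho_i(a)}\sigma_i^a=\psi_a$. So a family of ordered bases is a frame if
and only if $\psi_bw=\psi_a$ for all $a,b$ and all $w\in\Hom(a,b)$. This
condition forces $\Hom(a,a)=\{\id\}$ and shows that one basis of a frame
determines the others. Conversely, if $\Cc$ is simply connected, then each
$\Hom(a,b)$ has a single element $w$, and after choosing one basis $B^a$ we
obtain a frame by setting $\psi_b=\psi_aw^{-1}$.

For (b), axiom (R3) says that $\Phi=\psi_a(\Delta^a)$ is independent of $a$, and
then (R1) and (R2) say that $\Phi=-\Phi$ and that $B^a$ is a base of $\Phi$.
\end{proof}

The next lemma does not assume (R4). It will be used once to verify this axiom
and once to apply it.

\begin{lem}\label{lem:ranktwo}
Let $\Cc$ have a frame consisting of bases of $\Phi$. Let $a\in A$, $i\ne j$ and
$E=\langle\beta_i^a,\beta_j^a\rangle$. Suppose that $m=|P^a\cap E|$ is finite and
that the elements of $\Phi\cap E$ lie on distinct rays. Put $a_0=a$,
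$a_1=\rho_j(a_0)$, $a_2=\rho_i(a_1)$, and so on alternately. Then
\begin{enumerate}[label=(\alph*)]
\item for $0<k<2m$, the set $P^{a_k}$ arises from $P^a$ by replacing a non-empty
subset of $P^a\cap E$ by its negative,
\item $B^{a_{2m}}=B^a$ as ordered bases.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:frame}, for every $k$ the forms $\beta_i^{a_k}$ and $\beta_j^{a_k}$
span $E$, and $\beta_l^{a_k}\equiv\beta_l^a\pmod E$ for all $l$. Hence
$P^{a_k}\setminus E=P^a\setminus E$ by Lemma \ref{lem:flip}(a).

Order the $2m$ elements of $\Phi\cap E$ cyclically around the origin of the plane
$E$. The set $P^{a_k}\cap E$ is an arc of $m$ consecutive elements with ends
$\beta_i^{a_k}$ and $\beta_j^{a_k}$. By Lemma \ref{lem:flip}(a), each step
removes one end of the arc and attaches its negative beyond the other end. So it
turns the arc by one position. The next step uses the other index, hence does not
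remove the element just attached, and so turns the arc in the same direction.
Thus the arc first returns after $2m$ steps. This proves (a) and
$P^{a_{2m}}=P^a$.

It follows that $B^{a_{2m}}$ and $B^a$ agree up to order. Their entries with
index $l\ne i,j$ agree by the congruence above. Their entries with index $j$
agree because both are the end of the arc which is removed next. This proves (b).
\end{proof}

\section{The Cartan graph of a crystallographic arrangement}\label{sec:graph}

In this section $(\AAA,T,R)$ is a crystallographic arrangement. Every ordered
root basis is a base of $\Phi=R$.

\begin{lem}\label{lem:wall}
Let $B=(\beta_j)_{j\in I}$ be an ordered root basis and let $i\in I$. There are
unique integers $c^B_{ij}$, $j\in I$, with $c^B_{ii}=2$ such that
$\rho_i(B):=(\beta_j-c^B_{ij}\beta_i)_{j\in I}$ is an ordered root basis.
\end{lem}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:flip}(b). For existence, define $x\in V$
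by $\beta_i(x)=0$ and $\beta_j(x)=1$ for $j\ne i$. As $T$ is open and meets
$\beta_i^\perp$, there is $y\in T$ with $\beta_i(y)<0$. For small $t>0$ we have
$x-ty\in K^B\subset T$, so $x=(x-ty)+ty\in T$.

All roots in $P^B\setminus\{\beta_i\}$ are positive at $x$. By (T2) they remain
positive on some ball in $T$ around $x$. Hence, for small $t>0$, the point $x+ty$
lies in a chamber whose root basis $B'$ satisfies
\[
P^{B'}=(P^B\setminus\{\beta_i\})\cup\{-\beta_i\}.
\]
We have $-\beta_i\in B'$, since otherwise $-\beta_i\in\NN_0B'\subset\NN_0B$. The
monoids $\NN_0B=\NN_0P^B$ and $\NN_0B'=\NN_0P^{B'}$ have the same image in
$V^*/\RR\beta_i$. This image is freely generated by the classes of
$B\setminus\{\beta_i\}$, and also by those of $B'\setminus\{-\beta_i\}$. So the
two sets of classes coincide, and $B'$ can be ordered such that
$\beta'_i=-\beta_i$ and $\beta'_j\in\beta_j+\RR\beta_i$ for $j\neq i$. The
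coefficients are integers because $B'\subset R\subset\pm\NN_0B$.
\end{proof}

\begin{prop}\label{prop:graph}
Fix an ordered root basis $B_0$, and let $A$ be the set of ordered root bases
obtained from $B_0$ by repeatedly applying the maps $\rho_i$. With the matrices
$C^B=(c^B_{ij})$, this defines a connected, simply connected Cartan graph
$\Cc(\AAA,T,R,B_0)$. The objects themselves form a frame, and the sets
$\psi_B^{-1}(R)$, $B\in A$, form a root system.
\end{prop}
\begin{proof}
Let $B\in A$ and $B'=\rho_i(B)$. Axiom (M1) follows from Lemma
\ref{lem:flip}(b). If $c^B_{ij}=0$, then the root
$\beta_i-c^B_{ji}\beta_j$ equals $-\beta'_i-c^B_{ji}\beta'_j$. It cannot have
coordinates of both signs in $B'$, so $c^B_{ji}=0$. This is (M2). Since
$\beta_j=\beta'_j-c^B_{ij}\beta'_i$ for all $j$, the uniqueness in Lemma
\ref{lem:wall} gives (C1) and (C2).

By construction the Cartan graph is connected and its objects form a frame. By
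Lemma \ref{lem:frame} it is simply connected and (R1)--(R3) hold. As $R$ is
reduced and each object is its own basis, (R4) is Lemma \ref{lem:ranktwo}(b).
\end{proof}

\section{The geometric realisation of a Cartan graph}\label{sec:real}

In this section $\Cc$ is a connected, simply connected Cartan graph which admits
a root system. Choose a frame and a root system, and let $\Phi$ be as in Lemma
\ref{lem:frame}.

\begin{defi}
The \emph{geometric realisation} of $\Cc$ with respect to the frame is the triple
$(\AAA,T,R)$ given by
\[
R=\{\beta_i^a\mid a\in A,\ i\in I\},\qquad
\AAA=\{\alpha^\perp\mid\alpha\in R\},\qquad
T=\bigcup_{a,b\in A}(K^a+K^b).
\]
\end{defi}

The realisation does not depend on the chosen root system. The set
$R\subset\Phi$ consists of the real roots, while $\Phi$ may also contain
imaginary ones. Since $-\beta_i^a=\beta_i^{\rho_i(a)}$ and each $B^a$ is a base
of $\Phi$, we have $R=-R$ and $\Phi\cap\RR\alpha=\{\pm\alpha\}$ for all
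$\alpha\in R$.

A \emph{path} is a finite sequence of objects, each obtained from the previous
one by some $\rho_i$. Applying Lemma \ref{lem:flip}(a) along a path from $a$ to
$b$ shows that
\begin{equation}\label{eq:finite}
P^a\setminus P^b\ \text{ is a finite subset of } R
\qquad\text{for all } a,b\in A.
\end{equation}

\subsection{Objects and chambers}

\begin{prop}\label{prop:inj}
If $a\ne b$, then $K^a\cap K^b=\emptyset$.
\end{prop}
\begin{proof}
Suppose that $a\neq b$ and that the two cones meet, so that $P^a=P^b$. Define the
\emph{height} of an object $d$ as $h(d)=|P^d\setminus P^a|$, which is finite by
\eqref{eq:finite}. Then $h(a)=h(b)=0$, and Lemma \ref{lem:flip}(a) gives
\[
h(\rho_i(d))=
\begin{cases}
h(d)+1&\text{if }\beta_i^d\in P^a,\\
h(d)-1&\text{if }\beta_i^d\notin P^a.
\end{cases}
\]
Choose a path from $a$ to $b$ whose maximal height $n$ is as small as possible.
We may assume that it visits no object twice. As $a\ne b$, we have $n\ge1$.

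Let $d$ be an object of height $n$ on the path. It is not an endpoint, and its
neighbours on the path are $\rho_i(d)$ and $\rho_j(d)$ for some $i\ne j$. Both
have height $n-1$, so $\beta_i^d$ and $\beta_j^d$ are negative on $K^a$. With
$E=\langle\beta_i^d,\beta_j^d\rangle$, every element of $P^d\cap E$ is then
negative on $K^a$, that is,
\[
P^d\cap E\subset P^d\setminus P^a.
\]
By \eqref{eq:finite}, the set $P^d\cap E$ is finite, say of size $m$, and is
contained in $R$. So Lemma \ref{lem:ranktwo} applies to the alternating sequence
$d_0=d$, $d_1=\rho_j(d),\dots$. By part (a) of that lemma and the inclusion above,
$h(d_k)<n$ for $0<k<2m$. By (R4) we have $d_{2m}=d$, hence $d_{2m-1}=\rho_i(d)$.

Thus $d_1,\dots,d_{2m-1}$ joins the two neighbours of $d$ and stays below height
$n$. Making this detour around every object of height $n$ yields a path from $a$
to $b$ of smaller maximal height, a contradiction.
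\end{proof}

\subsection{The Tits cone}

\begin{prop}\label{prop:cone}
For every $a\in A$,
\[
T=\{x\in V\mid\alpha(x)>0\text{ for all but finitely many }\alpha\in P^a\}.
\]
In particular, $T$ is a convex cone. Moreover,
$T\subset\bigcup_{b\in A}\overline{K^b}$.
\end{prop}
\begin{proof}
Let $T'$ be the right-hand side. It is a convex cone, and by \eqref{eq:finite} it
does not depend on $a$. So it contains every $K^b$, and therefore $T\subset T'$.

Let $x\in T'$, and choose $v\in V$ at which no element of $\Phi$ vanishes, for
instance $v\in K^a$. Call $\alpha\in\Phi$ \emph{bad} if $\alpha(x)<0$, or if
$\alpha(x)=0$ and $\alpha(v)<0$. Exactly one of $\pm\alpha$ is bad, and each
$P^b$ contains only finitely many bad elements. Choose $b$ for which their number
is minimal. If some $\beta_i^b$ were bad, then $P^{\rho_i(b)}$ would contain
fewer by Lemma \ref{lem:flip}(a). So none of the $r$ forms $\beta_i^b$ is bad,
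which means that $x+tv\in K^b$ for all small $t>0$. In particular
$x\in\overline{K^b}$.

The same argument with $-v$ gives an object $d$ with $x-tv\in K^d$ for all small
$t>0$. Hence
\[
x=\tfrac12(x+tv)+\tfrac12(x-tv)\in K^b+K^d\subset T.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:real}
The triple $(\AAA,T,R)$ is a crystallographic arrangement. The map $a\mapsto K^a$
is a bijection from $A$ to its set of chambers, and $B^a$ is the root basis of
$K^a$. Furthermore,
\begin{equation}\label{eq:real}
R=\{\alpha\in\Phi\mid\alpha^\perp\cap T\ne\emptyset\}.
\end{equation}
\end{prop}
\begin{proof}
The convex cone $T$ is open because each $K^a+K^b$ is open. If $\alpha\in\Phi$
vanishes at a point of $K^a+K^b$, then it has opposite signs on $K^a$ and $K^b$.
So it lies in $\pm(P^a\setminus P^b)$, a finite subset of $R$. This proves (T2)
and the inclusion $\supset$ in \eqref{eq:real}. Each $\beta_i^a$ is positive on
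$K^a$ and negative on $K^{\rho_i(a)}$, hence vanishes somewhere on the convex set
$T$. This proves (T1) and the other inclusion.

The cones $K^a$ are open, connected and contained in
$T\setminus\bigcup_{H\in\AAA}H$. They are pairwise disjoint by Proposition
\ref{prop:inj}. They cover this set by Proposition \ref{prop:cone}, since a point
of $\overline{K^a}\setminus K^a$ lies on some $(\beta^a_i)^\perp\in\AAA$. So they
are the chambers, (T3) holds, and $B^a$ is the root basis of $K^a$. Finally, $R$
is reduced and $R\subset\Phi\subset\pm\NN_0B^a$ for all $a$.
\end{proof}

\subsection{The correspondence}

\begin{lem}\label{lem:back}
Let $(\AAA_0,T_0,R_0)$ be a crystallographic arrangement with ordered root basis
$B_0$. The realisation $(\AAA,T,R)$ of $\Cc(\AAA_0,T_0,R_0,B_0)$, with respect to
the frame of Proposition \ref{prop:graph}, equals $(\AAA_0,T_0,R_0)$.
\end{lem}
\begin{proof}
By Proposition \ref{prop:graph} we may take $\Phi=R_0$. Every $K^a$ lies in the
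convex cone $T_0$, so $T\subset T_0$. Conversely, let $x\in T_0$ and $y\in K^a$.
Each $\alpha\in P^a$ with $\alpha(x)\le0$ vanishes somewhere on the compact
segment $[x,y]\subset T_0$. By (T2), and since $R_0$ is reduced, there are only
finitely many such $\alpha$. So $x\in T$ by Proposition \ref{prop:cone}. Thus
$T=T_0$. Now \eqref{eq:real} and (T1) give $R=R_0$, and hence $\AAA=\AAA_0$.
\end{proof}

We can now prove Theorem \ref{thm:main} in the following precise form.

\begin{cor}\label{cor:main}
Consider connected, simply connected Cartan graphs which admit a root system.
\begin{enumerate}[label=(\alph*)]
\item Geometric realisation is a bijection from such Cartan graphs with a frame
and a chosen object $a$, taken up to renaming the objects, to crystallographic
arrangements with a chosen ordered root basis $B^a$. Its inverse is the
construction of Proposition \ref{prop:graph}.
\item Two such Cartan graphs are equivalent if and only if their realisations,
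with respect to any frames, are combinatorially equivalent. Realisation therefore
induces a bijection between the equivalence classes.
\end{enumerate}
\end{cor}
\begin{proof}
(a) The two maps are defined by Propositions \ref{prop:real} and
\ref{prop:graph}, and one composite is the identity by Lemma \ref{lem:back}. For
the other, let $(\AAA,T,R)$ be the realisation of $\Cc$. Every $B^b$ is an
ordered root basis, so \eqref{eq:frame} and the uniqueness in Lemma
\ref{lem:wall} give
\[
C^b=C^{B^b}\quad\text{and}\quad B^{\rho_i(b)}=\rho_i(B^b)
\qquad\text{for all } b\in A,\ i\in I.
\]
As $\Cc$ is connected, $b\mapsto B^b$ maps $A$ onto the set of objects of
$\Cc(\AAA,T,R,B^a)$. It is injective by Proposition \ref{prop:inj}. So it is a
renaming of the objects which respects the frames and the chosen objects.

(b) An equivalence transports a frame of $\Cc$ to a frame of $\Cc'$ with the same
unordered bases, hence with the same realisation. By Lemma \ref{lem:frame}(a),
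changing a frame moves the realisation by an element of $\GL(V)$. So equivalent
Cartan graphs have combinatorially equivalent realisations.

Conversely, suppose that the realisations of $\Cc$ and $\Cc'$ are combinatorially
equivalent. After moving one frame by an element of $\GL(V)$, they are equal.
Choose objects $a$ of $\Cc$ and $a'$ of $\Cc'$ with the same chamber. Their bases
agree up to order. After permuting the indices of $\Cc'$ and of its frame, they
agree as ordered bases. By (a), the two Cartan graphs now differ only in the
names of their objects. Finally, every crystallographic arrangement is a
realisation by Lemma \ref{lem:back}.
\end{proof}

\begin{rem}
This is the same correspondence as in \cite{CMW18}. The cone $T$ is convex,
contains the chambers, and consists of midpoints of pairs of points in chambers.
So it is the convex hull of the chambers, which is the definition used there.
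Also, by Proposition \ref{prop:real} and Lemma \ref{lem:back}, every chamber of a
crystallographic arrangement underlies exactly one object of
$\Cc(\AAA,T,R,B_0)$. This recovers the compatible indexing of the root bases.
\end{rem}

\end{document}
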